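# Doubly symmetric orbits are not negative hyperbolic: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frauenfelder and Moreno proved that a doubly symmetric periodic orbit of a Hamiltonian system with two degrees of freedom cannot be negative hyperbolic. Their proof uses a real version of Krein theory. We prove the theorem in a few lines by writing down a symplectic square root of the time-$\tau$ map, where $\tau$ is the period. Independently, we give a short coordinate-free proof of their criterion for negative hyperbolicity in terms of $B$-signs.

## 1. The theorem

Let $(M,\omega)$ be a symplectic manifold and $H\colon M\to\mathbb R$ a smooth function. Define $X_H$ by $dH=\omega(\cdot,X_H)$, and let $\phi^t$ be its flow. The flow need not be complete, since we use it only near a periodic orbit.

At a point $x$ with $X_H(x)\ne0$, the form $\omega$ induces a symplectic form on
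$$V_x=\ker dH(x)\,/\,\mathbb R X_H(x).$$
Let $v(t)=\phi^t(x)$ be a nonconstant orbit of period $\tau>0$. Its *reduced monodromy* $M_v$ is the map that $d\phi^\tau(x)$ induces on $V_x$. When $\dim M=4$, the orbit is called *negative hyperbolic* if $\operatorname{tr}M_v<-2$, and *positive hyperbolic* if $\operatorname{tr}M_v>2$.

Let $\rho_1,\rho_2$ be distinct commuting antisymplectic involutions that preserve $H$. Following [FM, Definition 4.1], a simple periodic orbit $v$ is *doubly symmetric* if $\rho_1(v(-t))=v(t)$ for all $t$ and $\rho_2(v(0))=v(\tau/2)$. In particular,
$$\rho_1(x)=x,\qquad \rho_2(x)=\phi^{\tau/2}(x).\tag{1}$$

**Theorem A** (Frauenfelder–Moreno [FM]). *If $\dim M=4$, a doubly symmetric periodic orbit is not negative hyperbolic.*

We prove this for every nonconstant $\tau$-periodic orbit satisfying (1), simple or not.

### Previous work

The only published proof I know of Theorem A in this generality is the original one [FM, §§3–5]. It has four steps.

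1. It introduces *real couples* of linear maps. A matrix computation then shows that a symmetric orbit is negative hyperbolic exactly when its two *$B$-signs* differ (Theorem C of [FM]).
2. It introduces *symmetric* real couples and shows that their two signs agree.
3. It shows that a quarter-period shift exchanges the roles of $\rho_1$ and $\rho_2$.
4. It deduces that a doubly symmetric orbit gives a symmetric real couple.

The principle used below, that a half-period symmetry makes a return map a square, is classical. It appears in at least three forms.

- **Poincaré maps.** Swift and Wiesenfeld [SW] used it to explain why symmetry suppresses period doubling. See also Klíč [K].
- **Fundamental matrices.** Roberts [R] factored the monodromy of orbits in $\mathbb R^{2n}$ with orthogonal linear symmetries, using the variational equation. For two linear reversing symmetries, [BOSYR, §3.1] and [AJ] write the monodromy as the square of a product of symmetry matrices and quarter-period matrices. Batkhin [B] studies the monodromy and bifurcations of doubly symmetric orbits with linear symmetries.
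- **Quotients.** Shibata [S] uses it for Reeb flows on $S^3$ with a free $\mathbb Z/2$-action, where an invariant orbit double covers an orbit of the quotient.

### What is new

Each of these three forms could be adapted to prove Theorem A, and I claim no novelty for the principle. The contribution here is two proofs.

**A direct proof of Theorem A (Section 2).** It removes all four steps of [FM]. It takes the square root of $\phi^\tau$ itself, before linearizing or reducing. It therefore also avoids the auxiliary constructions in the arguments just listed: a Poincaré section, the variational equation, quarter-period matrices, or a quotient manifold. The symmetries need not be linear or act freely.

**A proof of the $B$-sign criterion without real couples or matrix computations (Section 4).** The idea is to add the forward and backward half-period maps. I have not seen this argument elsewhere. It is not needed for Theorem A.

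Section 3 records two immediate consequences of the first proof, and Section 5 shows that its hypotheses are needed.

## 2. Proof of Theorem A

We first recall the standard facts behind the definition of $M_v$. Let $f$ be a local diffeomorphism with $H\circ f=H$ and $f^*\omega=\pm\omega$. The definition of $X_H$ gives $f_*X_H=\pm X_H$, which has two consequences.

**(a)** $f\phi^t=\phi^{\pm t}f$.

**(b)** The differential $df$ preserves $\ker dH$ and $\mathbb RX_H$. It thus induces a map $V_x\to V_{f(x)}$ that multiplies $\omega$ by $\pm1$. By the chain rule, this construction respects composition.

**Proof of Theorem A.** Put
$$g=\rho_1\rho_2\,\phi^{\tau/2}.$$
This map is symplectic and preserves $H$. By (1), $g(x)=\rho_1\rho_2\rho_2(x)=x$. So by (b), $g$ induces a linear map $N$ of the plane $V_x$ with $\det N=1$.

By (a), each $\rho_i$ reverses the flow, so $\rho_1\rho_2$ commutes with it. Since $\rho_1$ and $\rho_2$ are commuting involutions,
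$$g^2=(\rho_1\rho_2)^2\phi^\tau=\phi^\tau .$$
Hence $M_v=N^2$, and
$$\operatorname{tr}M_v=(\operatorname{tr}N)^2-2\det N=(\operatorname{tr}N)^2-2\ \ge\ -2.\qquad\blacksquare$$

**Remark.** The introduction of [FM] also describes doubly symmetric orbits as those obtained by reflecting a chord from $x\in\operatorname{Fix}\rho_1$ to $y=\phi^{\tau/4}(x)\in\operatorname{Fix}\rho_2$. These orbits satisfy (1), because $\rho_2(x)=\rho_2\phi^{-\tau/4}(y)=\phi^{\tau/4}(y)=\phi^{\tau/2}(x)$. So the proof covers both descriptions.

## 3. Two consequences of the proof

The borderline case of Theorem A admits no nontrivial Jordan block.

**Corollary 1.** *Let $\dim M=4$ and let $v$ satisfy (1). If $\operatorname{tr}M_v=-2$, then $M_v=-I$. Consequently, if $1$ is not an eigenvalue of $M_v$, then either $v$ is positive hyperbolic or $M_v$ is conjugate to a rotation.*

*Proof.* If $\operatorname{tr}M_v=-2$, then $\operatorname{tr}N=0$, and Cayley–Hamilton gives $N^2=-I$. For the second claim, the hypothesis excludes trace $2$, and an element of $SL(2,\mathbb R)$ with trace in $(-2,2)$ is conjugate to a rotation. $\blacksquare$

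The identity $M_v=N^2$ did not use the dimension of $M$.

**Corollary 2.** *In any dimension, if $v$ satisfies (1), then every negative real eigenvalue of $M_v$ has even algebraic multiplicity.*

*Proof.* Let $E\subset V_x$ be the generalized eigenspace of an eigenvalue $\lambda<0$. The map $N$ commutes with $M_v=N^2$, so it preserves $E$. Thus
$$\lambda^{\dim E}=\det(M_v|_E)=\det(N|_E)^2>0,$$
and $\dim E$ is even. $\blacksquare$

In symplectic field theory [EGH], a nondegenerate orbit is *bad* if it is an even cover of a simple orbit whose reduced monodromy has an odd number of eigenvalues in $(-1,0)$, counted with multiplicity. By Corollary 2, a doubly symmetric orbit has no bad covers, in any dimension. This is stated in [FM] for dimension four.

## 4. The $B$-sign criterion

Let $\dim M=4$, and let $\rho$ be a single antisymplectic involution preserving $H$. Let $v$ be a nonconstant $\tau$-periodic orbit with $\rho(v(-t))=v(t)$. Then $\rho$ fixes $x=v(0)$ and $y=v(\tau/2)$.

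For $p\in\{x,y\}$, let $R_p$ and $M_p$ be the maps of $V_p$ induced by $\rho$ and $\phi^\tau$. The maps $M_x=M_v$ and $M_y$ are conjugate by the flow. The involution $R_p$ has determinant $-1$, so its $(-1)$-eigenspace is a line. The *$B$-sign at $p$* is
$$\operatorname{sign}\,\omega(M_p\xi,\xi),\qquad\text{where }R_p\xi=-\xi,\quad \xi\neq0 .$$
This does not depend on the choice of $\xi$. It agrees with the definition in [FM]: in a symplectic basis $(e,\xi)$ with $R_p=\operatorname{diag}(1,-1)$, the number $\omega(M_p\xi,\xi)$ is the upper right entry of $M_p$.

As in [FM, §3], we assume $\operatorname{tr}M_v\ne\pm2$. This makes the sign nonzero. Indeed, if $M_p\xi=\lambda\xi$, then $R_pM_pR_p=M_p^{-1}$ gives $\lambda=\lambda^{-1}$, so the trace is $\pm2$.

**Theorem C** (Frauenfelder–Moreno [FM]). *The orbit $v$ is negative hyperbolic if and only if its two $B$-signs differ.*

*Proof.* Let $P_\pm\colon V_x\to V_y$ be the symplectic maps induced by $\phi^{\pm\tau/2}$, and put
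$$T=P_++P_-=P_-(M_x+I).$$
Then $T$ multiplies the area form $\omega$ by $\det(M_x+I)=2+\operatorname{tr}M_v\neq0$.

By (a), $R_yP_\pm=P_\mp R_x$ and $M_yP_\pm=P_\pm M_x$. Summing over both signs gives $R_yT=TR_x$ and $M_yT=TM_x$. So if $\xi$ spans the $(-1)$-eigenline of $R_x$, then $T\xi$ spans that of $R_y$, and
$$\omega(M_yT\xi,T\xi)=\omega(TM_x\xi,T\xi)=(2+\operatorname{tr}M_v)\;\omega(M_x\xi,\xi).$$
The two signs therefore differ exactly when $\operatorname{tr}M_v<-2$. $\blacksquare$

## 5. The hypotheses are needed

One example shows that Theorem A needs both the half-period condition in (1) and the commutativity of the involutions.

Take $M=(\mathbb R/2\pi\mathbb Z)\times\mathbb R\times\mathbb C$, with coordinates $(\theta,p,z)$ and $z=z_1+iz_2$. Put
$$\omega=dp\wedge d\theta+dz_1\wedge dz_2,\qquad H=p+\tfrac14|z|^2+\tfrac12\operatorname{Re}\big(e^{-i\theta}z^2\big).$$
Hamilton's equations are
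$$\dot\theta=1,\qquad \dot p=-\partial_\theta H,\qquad \dot z=i\big(\tfrac12z+e^{i\theta}\bar z\big).$$
Thus $v(t)=(t,0,0)$ is a simple orbit of period $2\pi$, and $V_{v(0)}$ is identified with the $z$-plane. For $\theta=t$, the linear equation for $z$ has the solutions
$$z(t)=(1\pm i)\,e^{\pm t}\,e^{it/2}.$$
So $M_v$ has eigenvalues $-e^{\pm2\pi}$, and $v$ is negative hyperbolic.

For $k=0,1,2$, the map
$$r_k(\theta,p,z)=(k\pi-\theta,\ p,\ i^k\bar z)$$
is an antisymplectic involution preserving $H$.

- The involutions $r_0$ and $r_2$ are distinct and commute, and $v$ is symmetric with respect to each. But $r_2(v(0))=v(0)\neq v(\pi)$, so (1) fails. Hence "doubly symmetric" must be read as in [FM, Definition 4.1]: symmetry under each involution separately is not enough.
- The pair $(\rho_1,\rho_2)=(r_0,r_1)$ satisfies (1). But $r_1r_0(\theta,p,z)=(\theta+\pi,p,iz)$ has order four, so these involutions do not commute.
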